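\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\title[Moduli b-divisors and torsion-freeness]{Abundance of moduli b-divisors via torsion-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujino and Gongyo that the moduli
part of an lc-trivial fibration from a projective log canonical pair is
b-nef and abundant. As in their paper, the statement is reduced to Ambro's
theorem on klt-trivial fibrations. Here the reduction comes down to
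extending the constant function $1$ from a divisor, which the
torsion-freeness theorem allows. It needs no variation of mixed Hodge
structure, no semi-stable reduction, and no minimal model program beyond one
dlt blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is a simpler proof of the following theorem of Fujino
and Gongyo. We deduce it from the klt case, which is due to Ambro
\cite[Theorem 3.3]{ambro2}, by one application of the torsion-freeness
theorem.

\begin{thm}[{\cite[Theorem 1.1]{fg}}]\label{main}
Let $(X,B)$ be a projective log canonical pair, and let $f:X\to Y$ be a
surjective morphism with connected fibers onto a normal projective variety.
If $K_X+B\sim_{\mathbb Q,Y}0$, then the moduli $\mathbb Q$-b-divisor
$\mathbf M$ of $f:(X,B)\to Y$ is b-nef and abundant.
\end{thm}

The conclusion has the following meaning.

\begin{defn}[{\cite[Definition 3.2]{ambro2}}]\label{def-abundant}
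A $\mathbb Q$-b-divisor $\mathbf M$ of $Y$ is {\em b-nef and abundant} if,
on some birational model $Y^\sharp$ of $Y$, we have
$$
\mathbf M=\overline{\mathbf M_{Y^\sharp}}\quad\text{and}\quad
\mathbf M_{Y^\sharp}\sim_{\mathbb Q}q^*N.
$$
Here $q:Y^\sharp\to Z$ is a proper surjective morphism with connected fibers
onto a normal variety, and $N$ is a nef and big $\mathbb Q$-divisor on $Z$.
\end{defn}

Here is the idea. Following \cite{fg}, we make $(X,B)$ dlt and restrict $f$
to a log canonical center $W$ which is minimal among those dominating $Y$.
Ambro's theorem applies to $W$. The problem is to show that $X$ and $W$ give
the same log canonical threshold for every prime divisor $P$ over $Y$, up to
ramification. On a log resolution, this says that the transform $S$ of $W$
meets the union $T$ of the divisors computing the threshold of $P$. If $S$
missed $T$, then torsion-freeness would extend the function $1$ on $S$ to a
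function vanishing along $T$. But the extension comes from the base, which
$S$ dominates, so it is identically $1$. This is Lemma \ref{key}.

In \cite{fg}, the thresholds are compared by taking a semi-stable reduction,
running two minimal model programs, and following log canonical centers
through $B$-birational maps. That proof also needs to know beforehand that
$\mathbf M$ is $\mathbb Q$-b-Cartier and compatible with base change, which
it obtains from variations of mixed Hodge structure (see
\cite[Theorems 3.6 and 3.7]{fg}). None of these steps occurs below. Our
comparison holds on every smooth projective model of $Y$, so the
$\mathbb Q$-b-Cartier property and the b-nefness of $\mathbf M$ are inherited
from the klt case together with abundance. We do keep two substantial inputs
of \cite{fg}: Ambro's theorem and the existence of dlt blow-ups.

The closest earlier statement to Lemma \ref{key} that we know is Koll\'ar's
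\cite[Corollary 11]{kollar-sources}, which builds on \cite{kk}. It concerns
dlt pairs, so the boundary is effective. Its proof uses torsion-freeness when
the reduced boundary is vertical, and otherwise runs a minimal model program
to produce $\mathbb P^1$-links. We borrow our \'etale localization from that
proof. Applying torsion-freeness after subtracting only a part of the reduced
boundary is a device of Ambro \cite{ambro-quasi} and Fujino
\cite{fujino-funda}. Our observation is that this device settles the
horizontal case directly, and that it tolerates negative coefficients. So one
never has to construct a model with effective boundary over a blow-up of $Y$.

Later comparisons of moduli parts, by Floris and Lazi\'c (see
\cite[Section 3]{fl}) and by Hu \cite{hu}, also run minimal model programs
over models of the base. Hashizume \cite{hashizume} proves b-nefness without
variations of mixed Hodge structure, by weak semi-stable reduction and the
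minimal model program. It is now known that $\mathbf M$ is even b-semi-ample
(see \cite{bfmt} and \cite{hls}). Both proofs rely on Ambro's work and on a
passage to a minimal log canonical center, and we use neither of them. We
return to this in Remark \ref{rem-semi}.

All varieties are irreducible and defined over $\mathbb C$, and all divisors
have rational coefficients. For singularities of pairs we follow
\cite{fujino-funda} and \cite{kollar-book}.

\section{Preliminaries}

This section fixes the notation and states the general results that we quote.

\begin{say}[Strata]\label{strata}
For $\Delta=\sum d_i\Delta_i$ with distinct prime divisors $\Delta_i$, put
$$
\Delta^{=1}=\sum_{d_i=1}\Delta_i,\qquad
\Delta^{<1}=\sum_{d_i<1}d_i\Delta_i,\qquad
\{\Delta\}=\Delta-\lfloor\Delta\rfloor .
$$
We abbreviate simple normal crossing to {\em snc}. A {\em stratum} of an snc
divisor is an irreducible component of the intersection of one or more of its
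components.

Let $V$ be smooth and let $\Supp\Delta$ be snc. Then $(V,\Delta)$ is sublc if
and only if all $d_i\leq1$. A stratum $S$ of $\Delta^{=1}$ is smooth, and
$(K_V+\Delta)|_S=K_S+\Delta_S$ with
$$
\Delta_S=\sum_{\Delta_i\not\supset S}d_i\Delta_i|_S .
$$
The divisors $\Delta_i|_S$ in this sum are reduced and have no common
components, and their union is snc.
\end{say}

\begin{say}[b-divisors]
A {\em birational model} of $Y$ is a normal variety with a proper birational
morphism to $Y$. A {\em $\mathbb Q$-b-divisor} $\mathbf D$ is a collection of
$\mathbb Q$-divisors $\mathbf D_{Y_1}$, one on each birational model $Y_1$,
compatible with push-forward. We write $\mathbf D=\overline{\mathbf D_{Y_1}}$
if $\mathbf D_{Y_1}$ is $\mathbb Q$-Cartier and
$\mathbf D_{Y_2}=\mu^*\mathbf D_{Y_1}$ for every birational model
$\mu:Y_2\to Y_1$. When $Y$ is projective, it suffices to check this for
smooth projective $Y_2$.
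\end{say}

\begin{say}[Dlt blow-ups and adjunction]\label{dlt}
Every projective log canonical pair $(X,B)$ has a {\em dlt blow-up}, that is,
a projective birational morphism $p:X'\to X$ from a dlt pair $(X',B')$ with
$K_{X'}+B'=p^*(K_X+B)$. This is due to Hacon (see \cite[Theorem 3.1]{kk}).

Let $W$ be a log canonical center of a dlt pair $(X,B)$. We need the
following facts (see \cite[4.16--4.19]{kollar-book}). The variety $W$ is
normal. Near its generic point, $X$ is smooth, $\Supp B$ is snc, and $W$ is a
stratum of $B^{=1}$. The Poincar\'e residue defines an effective divisor
$B_W$ with
$$
(K_X+B)|_W\sim_{\mathbb Q}K_W+B_W.
$$
The pair $(W,B_W)$ is dlt, and its log canonical centers are those of $(X,B)$
that are strictly contained in $W$.

Suppose that $\varphi:V\to X$ is a log resolution which is an isomorphism
over the generic point of $W$. Write $K_V+\Delta=\varphi^*(K_X+B)$, and let
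$S$ be the strict transform of $W$. The residue maps for $S$ and for $W$
agree at the generic point, so
$$
K_S+\Delta_S=(\varphi|_S)^*(K_W+B_W).
$$
\end{say}

\begin{say}[Nef and abundant divisors]\label{good}
A nef $\mathbb Q$-Cartier divisor $L$ on a normal complete variety is
{\em abundant} if its Iitaka dimension equals its numerical dimension.
Nefness and both dimensions are invariant under pull-back by a surjective
morphism of normal complete varieties. Hence $L$ is nef and abundant if and
only if such a pull-back is. In particular, the pull-back of a nef and big
divisor is nef and abundant. Conversely, if $L$ is nef and abundant, then its
pull-back to some birational model is $\mathbb Q$-linearly equivalent to
$q^*N$, with $q$ and $N$ as in Definition \ref{def-abundant} (see
\cite[Proposition 2.1]{kawamata}).
\end{say}

Our main tool is the logarithmic form of Koll\'ar's torsion-freeness theorem,
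due to Ambro and Fujino. The following special case is enough.

\begin{thm}[{see \cite[Theorem 6.3 (i)]{fujino-funda}}]\label{tf}
Let $g:V\to U$ be a projective surjective morphism of smooth varieties. Let
$\Gamma$ be a divisor on $V$ with snc support and coefficients in $[0,1]$
such that every stratum of $\Gamma^{=1}$ dominates $U$. If $L$ is a Cartier
divisor with $L\sim_{\mathbb Q,U}K_V+\Gamma$, then $R^1g_*\mathcal O_V(L)$ is
torsion-free.
\end{thm}

\section{A review of the moduli part}

We recall the construction of $\mathbf M$ only in the generality of
Theorem \ref{main}, and then state Ambro's theorem.

\begin{say}[Discriminant and moduli $\mathbb Q$-b-divisors]\label{moduli}
Let $f:(X,B)\to Y$ be as in Theorem \ref{main}. Fix a $\mathbb Q$-Cartier
divisor $D$ with $K_X+B\sim_{\mathbb Q}f^*D$. Fix also a nonzero rational top
form on $Y$, and use it to define the canonical divisors of all birational
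models of $Y$.

Given a birational model $\sigma:Y_1\to Y$, choose a birational model
$\varphi:V\to X$ such that the induced map $g:V\to Y_1$ is a morphism. Write
$K_V+\Delta=\varphi^*(K_X+B)$. For a prime divisor $P$ on $Y_1$, let $b_P$ be
the largest number $t$ such that $(V,\Delta+tg^*P)$ is sublc over the generic
point of $P$. This {\em threshold} does not depend on $V$. The
{\em discriminant} $\mathbf B$ and the {\em moduli part} $\mathbf M$ are the
$\mathbb Q$-b-divisors given by
$$
\mathbf B_{Y_1}=\sum_P(1-b_P)P,\qquad
\mathbf M_{Y_1}=\sigma^*D-K_{Y_1}-\mathbf B_{Y_1}.
$$
They do not change when $(X,B)$ is replaced with a dlt blow-up.
\end{say}

\begin{say}[The rank condition]\label{rank}
In the notation of \ref{moduli}, let $A$ be an effective integral divisor on
$V$ whose components dominating $Y_1$ are all $\varphi$-exceptional. A
rational function with poles only along $A$ is regular on the generic fiber
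of $f$, because that fiber is normal. So it belongs to $\mathbb C(Y)$, and
$$
\rank g_*\mathcal O_V(A)=1 .
$$
As $B$ is effective, this applies to $A=\lceil-\Delta^{<1}\rceil$. Thus the
rank condition in the definitions of klt-trivial and lc-trivial fibrations
(see \cite[Definitions 3.1 and 3.2]{fg}) is automatic here.
\end{say}

\begin{thm}[{see \cite[Theorem 3.3]{ambro2}}]\label{ambro}
Let $f:(X,B)\to Y$ be as in Theorem \ref{main}. If $(X,B)$ is klt over the
generic point of $Y$, then $\mathbf M$ is b-nef and abundant.
\end{thm}

\section{Proof of Theorem \ref{main}}

We begin with the lemma announced in the introduction. The divisor $\Theta$
in it may have negative coefficients.

\begin{lem}\label{key}
Let $g:V\to U$ be a projective surjective morphism of smooth varieties with
connected fibers. Let $\Theta$ be a divisor on $V$ with snc support and
coefficients $\leq1$, and put $A=\lceil-\Theta^{<1}\rceil\geq0$. Assume that
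\begin{itemize}
\item[(1)] $K_V+\Theta\sim_{\mathbb Q,U}0$;
\item[(2)] $\rank g_*\mathcal O_V(A)=1$;
\item[(3)] $\Theta^{=1}=H+T$, where $H$ and $T$ are reduced, every stratum of
$H$ dominates $U$, and $g(T)\neq U$.
\end{itemize}
Let $S$ be a stratum of $H$ and let $y\in g(T)$ be a closed point. Then $T$
meets every connected component of $S\cap g^{-1}(y)$.
\end{lem}

\begin{proof}
Suppose that $T$ misses a connected component $C$ of $S\cap g^{-1}(y)$. We
first reduce to the case where $S$ is a divisor disjoint from $T$.

A finite algebra over a Henselian local ring is a product of local rings (see
\cite[I, Theorem 4.2]{milne}). Apply this to the Stein factorization of
$S\to U$. We get a connected \'etale neighborhood $U'$ of $y$ such that
distinct connected components of $S\cap g^{-1}(y)$ lie in distinct connected
components of $S\times_UU'$. The hypotheses of the lemma are preserved by
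this base change. Replace $U$ with $U'$, and $S$ with the component
containing $C$. Now $S\cap g^{-1}(y)=C$, so $y$ is not in the closed set
$g(S\cap T)$. After shrinking $U$ around $y$, we may assume that $U$ is
affine and $S\cap T=\emptyset$. We still have $T\neq0$, since $y\in g(T)$.

If $S$ is not a divisor, let $\pi:V'\to V$ be its blow-up, and let $H'$ be
the reduced inverse image of $H$. Then $K_{V'}+H'=\pi^*(K_V+H)$, and every
stratum of $H'$ maps onto a stratum of $H$. No component of $\Theta-H$
contains $S$, so $\pi^*(\Theta-H)$ is the strict transform of $\Theta-H$.
Hence $H'+\pi^*(\Theta-H)$ satisfies the hypotheses, with $H'$, $\pi^*T$ and
$\pi^*A$ in place of $H$, $T$ and $A$. Replacing $S$ with the exceptional
divisor, we may assume that $S$ is a component of $H$.

Since $S\cap T=\emptyset$ and $S\not\subset\Supp A$, restriction of rational
functions gives an exact sequence
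$$
0\to\mathcal O_V(A-T-S)\to\mathcal O_V(A-T)\to\mathcal O_S(A|_S)\to0 .
$$
Let
$$
\delta:H^0(S,\mathcal O_S(A|_S))\to H^1(V,\mathcal O_V(A-T-S))
$$
be its connecting map. We have $\Theta=H+T-A+\{\Theta\}$, so (1) gives
$$
A-T-S\sim_{\mathbb Q,U}K_V+(H-S)+\{\Theta\}.
$$
By (3) and Theorem \ref{tf}, the target of $\delta$ is a torsion-free
$\mathcal O(U)$-module.

Choose a nonzero $a\in\mathcal O(U)$ vanishing on $g(T)$. Then $g^*a$ is a
section of $\mathcal O_V(A-T)$, so $a\,\delta(1)=\delta(g^*a|_S)=0$.
Therefore $\delta(1)=0$, and there is
$$
u\in H^0(V,\mathcal O_V(A-T))\quad\text{with}\quad u|_S=1 .
$$
Both $u$ and $1$ are sections of $\mathcal O_V(A)$, so $u\in\mathbb C(U)$ by
(2). As $S$ dominates $U$, it follows that $u=1$. But $u$ vanishes along
$T\neq0$, because $A$ and $T$ have no common components. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
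By \ref{dlt} and \ref{moduli}, we may assume that $(X,B)$ is dlt. If no log
canonical center dominates $Y$, then Theorem \ref{ambro} applies. Otherwise,
let $W$ be minimal among the log canonical centers dominating $Y$, and let
$$
W\overset{h}{\longrightarrow}Y'\overset{\tau}{\longrightarrow}Y
$$
be the Stein factorization of $f|_W$. By \ref{dlt}, the pair $(W,B_W)$ is
dlt, it is klt over the generic point of $Y'$, and
$K_W+B_W\sim_{\mathbb Q}h^*\tau^*D$. Let $\mathbf B'$ and $\mathbf M'$ be the
discriminant and the moduli part of $h:(W,B_W)\to Y'$, formed with $\tau^*D$
and with the pull-back of the top form fixed on $Y$. By Theorem \ref{ambro},
$\mathbf M'$ is b-nef and abundant.

For a smooth projective birational model $Y_i$ of $Y$, we write
$\tau_i:Y_i'\to Y_i$ for the normalization of $Y_i$ in $\mathbb C(Y')$. Thus
$\tau_i$ is finite and $Y_i'$ is a birational model of $Y'$.

\begin{claim}
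For every smooth projective birational model $Y_1$ of $Y$, we have
$$
\mathbf M'_{Y_1'}=\tau_1^*\mathbf M_{Y_1}.
$$
\end{claim}

\begin{proof}[Proof of Claim]
Let $P'$ be a prime divisor on $Y_1'$, let $P=\tau_1(P')$, and let
$e=\mult_{P'}\tau_1^*P$. Denote by $b'_{P'}$ the threshold of $P'$ for $h$.
It is enough to show that
\begin{equation}\label{threshold}
b'_{P'}=e\,b_P. \tag{$*$}
\end{equation}
Indeed, \eqref{threshold} and the Hurwitz formula give
\begin{align*}
\mult_{P'}(K_{Y_1'}+\mathbf B'_{Y_1'})
&=(e\mult_PK_{Y_1}+e-1)+(1-e\,b_P)\\
&=e\mult_P(K_{Y_1}+\mathbf B_{Y_1})
\end{align*}
for every $P'$. This says that
$K_{Y_1'}+\mathbf B'_{Y_1'}=\tau_1^*(K_{Y_1}+\mathbf B_{Y_1})$, which is
equivalent to the Claim.

To prove \eqref{threshold}, take a projective log resolution $\varphi:V\to X$,
with $K_V+\Delta=\varphi^*(K_X+B)$, such that
\begin{itemize}
\item the induced map $g:V\to Y_1$ is a morphism;
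\item $\Sigma=\Supp\Delta\cup g^{-1}(P)$ is an snc divisor;
\item $\varphi$ is an isomorphism over the generic point of $W$.
\end{itemize}
It exists because $W$ dominates $Y$ and $(X,B)$ is snc at the generic point
of $W$ (see \cite[Theorem 10.45]{kollar-book}). The strict transform $S$ of
$W$ is a stratum of $\Delta^{=1}$. Since $\mathbb C(Y')$ is the algebraic
closure of $\mathbb C(Y)$ in $\mathbb C(S)=\mathbb C(W)$, the Stein
factorization of $g|_S$ passes through $Y_1'$:
$$
\xymatrix{
S\ar@{^{(}->}[r]\ar[d]_{k} & V\ar[d]^{g}\\
Y_1'\ar[r]_{\tau_1} & Y_1.
}
$$
By \ref{dlt}, we can compute $b'_{P'}$ from $k:(S,\Delta_S)\to Y_1'$.

Remove from $Y_1$ the image of every stratum of $\Sigma$ whose image does not
contain $P$, and restrict everything over the remaining open set $U$. Each
stratum of $\Sigma$ now maps onto $U$ or onto $P$. Put
$$
\Theta=\Delta+b_Pg^*P,\qquad \Theta^{=1}=H+T,
$$
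where $H$ consists of the components dominating $U$. By the definition of
$b_P$, the coefficients of $\Theta$ are $\leq1$ and $T\neq0$. Hence $g(T)=P$.

We check the hypotheses of Lemma \ref{key}. Condition (1) is clear. Condition
(2) holds by \ref{rank}, since $\Theta=\Delta$ over $U\setminus P$. As
$\Sigma$ is snc, no stratum of $H$ lies in a component of $g^{-1}(P)$. So
every stratum of $H$ dominates $U$, which gives (3). Finally, $S$ is a
stratum of $H$, because it dominates $U$.

The fiber of $k$ over a closed point $y'\in P'$ is a connected component of
$S\cap g^{-1}(\tau_1(y'))$, so it meets $T$ by Lemma \ref{key}. Thus
$$
P'\subset k(S\cap T)\subset\tau_1^{-1}(P),
$$
and some component $F$ of $T|_S$ satisfies $k(F)=P'$. By \ref{strata}, the
pair $(S,\Theta_S)$ is sublc and $\mult_F\Theta_S=1$. Over the generic point
of $P'$ we have
$$
\Theta_S=\Delta_S+e\,b_P\,k^*P'.
$$
Therefore $e\,b_P$ is the threshold of $P'$, which is \eqref{threshold}.
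\end{proof}

It remains to descend from $Y'$ to $Y$. Let $Y^\sharp$ be a birational model
of $Y'$ as in Definition \ref{def-abundant} for $\mathbf M'$. By the
flattening theorem \cite[I, Th\'eor\`eme 5.2.2]{rg} and resolution of
singularities, there is a smooth projective birational model $Y_1$ of $Y$
such that the main component of $Y^\sharp\times_YY_1$ is flat over $Y_1$.
Being proper and generically finite, this component is finite over $Y_1$, so
its normalization is $Y_1'$. Thus $Y_1'$ is a birational model of $Y^\sharp$.
It follows that $\mathbf M'=\overline{\mathbf M'_{Y_1'}}$ and that
$\mathbf M'_{Y_1'}$ is nef and abundant.

Let $\mu:Y_2\to Y_1$ be any smooth projective birational model, and let
$\mu':Y_2'\to Y_1'$ be the induced morphism. The Claim, applied to $Y_2$ and
to $Y_1$, gives
$$
\tau_2^*\mathbf M_{Y_2}=\mathbf M'_{Y_2'}={\mu'}^*\mathbf M'_{Y_1'}
={\mu'}^*\tau_1^*\mathbf M_{Y_1}=\tau_2^*\mu^*\mathbf M_{Y_1}.
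$$
Hence $\mathbf M_{Y_2}=\mu^*\mathbf M_{Y_1}$, and so
$\mathbf M=\overline{\mathbf M_{Y_1}}$. Since
$\tau_1^*\mathbf M_{Y_1}=\mathbf M'_{Y_1'}$ is nef and abundant, so is
$\mathbf M_{Y_1}$. By \ref{good}, $\mathbf M$ is b-nef and abundant.
\end{proof}

The same comparison applies to b-semi-ampleness.

\begin{rem}[b-semi-ampleness]\label{rem-semi}
A $\mathbb Q$-Cartier divisor on a normal projective variety is semi-ample if
and only if its pull-back by a finite surjective morphism is. So the last
paragraph of the proof shows that $\mathbf M$ is b-semi-ample if and only if
$\mathbf M'$ is. In the setting of Theorem \ref{main}, Lemma \ref{key}
therefore also reduces the b-semi-ampleness theorem of \cite{bfmt} to the
case where the pair is klt over the generic point of the base.
\end{rem}

\end{document}
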